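\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\hol}{\mathrm{hol}}

\title[Homotopy groups of spaces of holomorphic maps]{Stability of the homotopy groups of spaces of holomorphic maps in several variables}
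\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of holomorphic maps from a smooth projective variety of dimension $n$ to $\PP^n$ has the same homotopy groups as the space of continuous maps, in a range that grows with the degree. This answers a question of Aumonier. The result holds for all smooth projective toric targets. It follows from a theorem, with an optimal range, about sections of a vector bundle that avoid a subvariety.
\end{abstract}

\maketitle

\section{Introduction}

In 1979, Segal \cite{Segal} proved that the space of rational functions of degree $d$ has the same homotopy groups as the space of all self-maps of $S^2$ of degree $d$, in a range that grows with $d$. For Riemann surfaces of positive genus he obtained the corresponding statement in homology. Mostovoy \cite{Mos1,Mos2} later extended the theory to maps between projective spaces.

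Throughout the paper, $X$ is a connected smooth complex projective variety of dimension $n\ge1$. In 2024, Aumonier (Theorem A in \cite{Aum2}) proved that for $r\ge n$ and for a sufficiently positive class $\alpha\in H^2(X;\ZZ)$, the inclusion
\begin{equation}\label{incl}
\Hol_\alpha(X,\PP^r)\hookrightarrow \Map_\alpha(X,\PP^r)
\end{equation}
of holomorphic maps of degree $\alpha$ into continuous maps of degree $\alpha$ is an isomorphism on homology in a range. If $X$ is simply connected and $r>n$, then both spaces are simply connected, and the same follows for homotopy groups. This deduction fails when $r=n$, the case of branched covers of $\PP^n$. Segal settled $X=\PP^1$ by a nilpotence argument, and Aumonier (Section 1.2 in \cite{Aum2}) asked what happens in the other cases:

\begin{question}\label{q1}
When $r=\dim X$, is (\ref{incl}) an isomorphism on homotopy groups in a range?
\end{question}

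There is a more general question behind this one. Let $E$ be a holomorphic vector bundle on $X$, and let $\Sigma$ be a Zariski closed subset of its total space. Write $\Gamma(E-\Sigma)$ for the space of continuous sections of $E$ that avoid $\Sigma$, and $\Gamma_\hol(E-\Sigma)$ for the subspace of holomorphic ones. By Theorem 2.13 in \cite{Aum1}, these two spaces have the same homology in a range when $E$ is sufficiently positive and $\Sigma$ has codimension greater than $n$.

\begin{question}\label{q2}
Do $\Gamma_\hol(E-\Sigma)$ and $\Gamma(E-\Sigma)$ have the same homotopy groups in a range, even when $\Sigma$ has codimension exactly $n+1$?
\end{question}

The answer to both questions is yes. To state the theorems we need some terminology. A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, for all base points. For an integer $c\ge1$, a holomorphic line bundle $L$ \emph{separates $c$ points} if the evaluation map $H^0(X,L)\to\bigoplus_{x\in Z}L_x$ is surjective for every set $Z\subset X$ of at most $c$ points. A class in $H^2(X;\ZZ)$ is \emph{$c$-positive} if it is the first Chern class of a holomorphic line bundle, and every holomorphic line bundle $L$ with this Chern class separates $c$ points and has $H^1(X,L)=0$.

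Let $Y$ be a smooth projective toric variety with invariant prime divisors $D_1,\dots,D_N$, and let $q(Y)$ be the smallest number of these divisors that have empty intersection. For example, $q(\PP^r)=r+1$. The \emph{degree} of a map $X\to Y$ is the induced homomorphism $\alpha:H^2(Y;\ZZ)\to H^2(X;\ZZ)$.

\begin{thm}\label{maps}
Let $Y$ be a smooth projective toric variety with $q=q(Y)>n$. Suppose that the classes $\alpha(D_1),\dots,\alpha(D_N)$ are $c$-positive. Then the inclusion
$$\Hol_\alpha(X,Y)\hookrightarrow\Map_\alpha(X,Y)$$
is $\big[(2q-2n-1)c-1\big]$-connected. In particular, if $\alpha\in H^2(X;\ZZ)$ is $c$-positive, then
$$\pi_i\Hol_\alpha(X,\PP^n)\xrightarrow{\ \cong\ }\pi_i\Map_\alpha(X,\PP^n)\qquad\text{for } i<c-1.$$
\end{thm}

\begin{rmk}
The number $c$ grows linearly with the degree. Indeed, if $A$ is very ample and $L-K_X-(n+c)A$ is nef, then $c_1(L)$ is $c$-positive. This is because $H^1(X,L)=0$ and $L-(c-1)A$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity, while $(c-1)A$ separates $c$ points. Thus Theorem \ref{maps} answers Question \ref{q1} for every $X$. For example, the inclusion $\Hol_d(\PP^n,\PP^n)\hookrightarrow\Map_d(\PP^n,\PP^n)$ is $d$-connected for all $n$.

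Nothing is lost by assuming $q>n$. If $c\ge2$, the classes $\alpha(D_j)$ are ample, so any product of at most $n$ of them is nonzero. Hence both mapping spaces are empty when $q\le n$.
\end{rmk}

\begin{thm}\label{sections}
Let $E$ be a holomorphic vector bundle on $X$ which is a quotient of a finite direct sum of line bundles, each separating $c$ points. Let $\Sigma\subset E$ be a Zariski closed subset of codimension at least $q$, where $q>n$. Then the inclusion
$$\Gamma_\hol(E-\Sigma)\hookrightarrow\Gamma(E-\Sigma)$$
is $\big[(2q-2n-1)c-1\big]$-connected.
\end{thm}

The hypothesis holds for $E=E_0\otimes L$ whenever $E_0$ is globally generated and $L$ separates $c$ points. So it holds for every bundle after a large enough twist. The range in Theorem \ref{sections} is optimal for all $n$, $q$ and $c$ (Theorem \ref{sharp}). In the Appendix we use Theorem \ref{sections} to compute $\pi_2\Hol_d(\PP^n,\PP^n)$, which depends on the parities of $n$ and $d$.

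The $m$-tuples of vectors that fail to span $\CC^k$ form a subvariety of codimension $m-k+1$. Theorem \ref{sections} therefore has the following consequence for maps to Grassmannians with a prescribed pullback of the quotient bundle.

\begin{cor}
Let $E_0$ be globally generated of rank $k$, let $L$ separate $c$ points, and let $m\ge k+n$. The inclusion of the space of holomorphic surjections $\OO_X^{\oplus m}\to E_0\otimes L$ into the space of continuous ones is $\big[(2m-2k-2n+1)c-1\big]$-connected.
\end{cor}

Our proofs deform families of sections directly, and do not rely on the homological theorems quoted above. We make one coordinate holomorphic at a time. Each step combines the Lefschetz theorem for hyperplane arrangements (Section \ref{pre}) with a bound on the dimension of the set of parameters where an obstruction can occur (Section \ref{proof2}).

\begin{rmk}[\textbf{Related works}]
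For $Y=\PP^r$, Aumonier \cite{Aum2} proves an isomorphism on homology in degrees less than $(2r-2n+1)c-3$, assuming that $\alpha-K_X$ is ample. Theorem \ref{maps} replaces homology by homotopy and extends the range by two. For curves of positive genus, the homotopy question was recorded by Kallel \cite{Kallel}. Our main concern is $n\ge2$, but the argument is the same for all $n$.

Toric targets were treated by Guest \cite{Guest} for $X=\PP^1$, and in homology by Mostovoy and Munguia-Villanueva \cite{MM} for $X=\PP^n$. The proofs in \cite{Aum1,Mos1,Mos2,MM} use Vassiliev's simplicial resolutions of discriminants, which compute homology.

Two ideas in our argument come from earlier work. Changing one coordinate while freezing the others is the scheme of Gromov and Eliashberg's removal of singularities \cite{GE}. The use of the Picard variety to pass from sections to maps follows \cite{Aum2}, where it is attributed to Tosteson.
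\end{rmk}

\section{From homology to homotopy}\label{why}

This section is motivation and is not used in the proofs.

When $q=n+1$, the holomorphic sections that meet $\Sigma$ typically form a hypersurface in $H^0(X,E)$. The homology of the complement of a hypersurface need not control its homotopy groups. In fact, the homological theorem of \cite{Aum1} also applies to conditions on derivatives, and in that generality its analog for homotopy groups is false. Binary forms of degree $d$ with nowhere vanishing $1$-jet are those with distinct roots, so the fundamental group of this space surjects onto the symmetric group $S_d$. The corresponding continuous sections are sections of an $S^3$-bundle over $S^2$, and they form a space with fundamental group $\ZZ$.

A proof of Theorem \ref{sections} must therefore use the fact that the coordinates of a section can be varied independently. Consider a map $[s_0:\dots:s_n]$ from $X$ to $\PP^n$, and freeze $s_1,\dots,s_n$. We expect these $n$ sections to have a finite set $Z$ of common zeros. The only condition on $s_0$ is then that it does not vanish on $Z$. The continuous choices of $s_0$ form a space homotopy equivalent to the torus $(\CC^\times)^Z$, and the holomorphic choices form the complement of a hyperplane arrangement in $H^0(X,L)$.

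The set $Z$ is usually much too large for interpolation: on $\PP^n$ it has $d^n$ points, while $c=d+1$. However, any $c$ of the hyperplanes are independent, and this already makes the two spaces agree below dimension $c-1$. The remaining task is to carry out this comparison in families, where $Z$ moves and changes cardinality.

\section{Preliminary lemmas}\label{pre}

A map is $k$-connected if and only if all of its homotopy fibers are $(k-1)$-connected, where a $(-1)$-connected space means a nonempty one. An inclusion $A\hookrightarrow B$ is $k$-connected if and only if, for $0\le i\le k$, every map $(D^i,\partial D^i)\to(B,A)$ is homotopic as a map of pairs to a map into $A$.

We use the following case of the Zariski--Lefschetz theorem. A \emph{flat} of a hyperplane arrangement is an intersection of some of its hyperplanes.

\begin{thm}[Hamm--L\^e \cite{HL}]\label{lef}
Let $\Omega\subset\PP^a$ be the complement of finitely many hyperplanes. Let $\Lambda\subset\PP^a$ be a linear subspace of dimension $b$ which is transverse to every flat, and in particular is disjoint from the flats of codimension greater than $b$. Then $\Omega\cap\Lambda\hookrightarrow\Omega$ is $b$-connected.
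\end{thm}

The theorem is often stated for general $\Lambda$. The two versions are equivalent by Thom's isotopy lemma, since the transverse subspaces form a connected open subset of the Grassmannian.

When every $F_t$ is $\{0\}$, the next lemma is essentially due to Hattori \cite{Hattori}.

\begin{lemma}\label{arr}
Let $W$ be a finite-dimensional complex vector space. Let $\lambda_1,\dots,\lambda_a$ be linear forms on $W$, any $c$ or fewer of which are independent. Let $F_1,\dots,F_a\subset\CC$ be finite sets. Then the map
$$\lambda=(\lambda_1,\dots,\lambda_a):\ \{w\in W:\lambda_t(w)\notin F_t\text{ for all }t\}\longrightarrow\prod_{t=1}^a(\CC-F_t)$$
is $(c-1)$-connected. It is a homotopy equivalence if $a\le c$.
\end{lemma}

\begin{proof}
Let $\Omega$ denote the target. The source is homeomorphic to $(\Omega\cap\lambda(W))\times\ker\lambda$, so we may assume that $W\subset\CC^a$ and that $\lambda$ is the inclusion. If $a\le c$, then $W=\CC^a$. Assume that $a>c$.

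Use coordinates $z_0,\dots,z_a$ on $\CC\oplus\CC^a$. Then $\Omega$ is the complement in $\PP^a$ of the hyperplanes $z_0=0$ and $z_t=fz_0$, for $f\in F_t$. Put $S=\CC\oplus W$, so that $\Omega\cap W=\Omega\cap\PP(S)$.

A flat of codimension $b\le c$ in $\CC^{a+1}$ is cut out by $b$ of these equations, and they involve at most $b$ coordinates other than $z_0$. By assumption, $z_0$ and any $c$ other coordinates are independent on $S$. Hence such a flat meets $S$ in codimension $b$. Every flat of codimension greater than $c$ is contained in one of codimension exactly $c$.

Let $S'\subset S$ be a general subspace of dimension $c$. It meets each flat of codimension $b\le c$ in codimension $b$, and it meets all other flats only at $0$. Thus $\PP(S')$ is transverse to the arrangement in $\PP^a$. Being general, it is also transverse to the induced arrangement in $\PP(S)$. By Theorem \ref{lef}, both the first map and the composite in
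$$\Omega\cap\PP(S')\hookrightarrow\Omega\cap\PP(S)\hookrightarrow\Omega$$
are $(c-1)$-connected. Hence so is the second map.
\end{proof}

The arrangements that arise below do not form fibrations over the parameter space. We only know that their complements form an open set, and the next two lemmas show that this is enough. The first is a special case of Michael's selection theorem \cite{Michael} (compare also Lemma 2.2 in \cite{Weiss}); we include a proof. For $F\subset P\times V$, write $F_y=\{v\in V:(y,v)\in F\}$. A \emph{section} of $F$ over $A\subset P$ is a continuous map $\sigma:A\to V$ with $\sigma(y)\in F_y$ for all $y\in A$.

\begin{lemma}\label{select}
Let $P$ be a compact metric space, $V$ a Banach space, and $F\subset P\times V$ an open set. Let $A,C\subset P$ be closed. Suppose that $C$ has covering dimension at most $b$, and that $F_y$ is $(b-1)$-connected for every $y\in C-A$. Then every section $\sigma$ of $F$ over $A$ extends over $A\cup C$.
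\end{lemma}

\begin{proof}
\noindent\textbf{Step 1.} Suppose first that $A=\emptyset$. For a finite open cover $\cU$ of $C$, let $N(\cU)$ be the nerve of the family of closures of its members. For $y\in C$, let $\Delta_y\subset N(\cU)$ be the simplex spanned by the members whose closures contain $y$. We show by induction on $j=-1,\dots,b$ that there are a cover $\cU$ and a map $\phi:N(\cU)^{(j)}\to V$ on the $j$-skeleton such that
\begin{equation}\label{nerve}
\phi\big(\Delta_y^{(j)}\big)\subset F_y\qquad\text{for all }y\in C.
\end{equation}
There is nothing to prove for $j=-1$.

Suppose that (\ref{nerve}) holds for some $j<b$. Since $F_y$ is $j$-connected, the restriction of $\phi$ to $\Delta_y^{(j)}$ extends to a map $\psi_y:\Delta_y^{(j+1)}\to F_y$. The image of $\psi_y$ is compact and $F$ is open. So $y$ has an open neighborhood $O_y$ in $C$ such that
$$\Delta_z\subset\Delta_y\quad\text{and}\quad \mathrm{im}\,\psi_y\subset F_z\qquad\text{for all }z\in O_y.$$
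Choose a finite open refinement $\cU'$ of $\cU$ such that the closure of each member lies in some $O_y$. Let $\rho:N(\cU')\to N(\cU)$ be a simplicial refinement map.

Define $\phi'=\phi\rho$ on the $j$-skeleton of $N(\cU')$. For each $(j+1)$-simplex $\theta$ of $N(\cU')$, choose $y$ such that $O_y$ contains the nonempty set $\{z:\theta\subset\Delta'_z\}$. For $z$ in this set we have $\rho(\theta)\subset\Delta_z\subset\Delta_y$, so we may define $\phi'=\psi_y\rho$ on $\theta$. This agrees with $\phi\rho$ on $\partial\theta$, and $\phi'(\theta)\subset F_z$ for every such $z$. Hence (\ref{nerve}) holds for $\cU'$, $\phi'$ and $j+1$.

Now take $j=b$, and choose a finite open refinement of $\cU$ in which each point lies in at most $b+1$ members. A subordinate partition of unity gives a map $\kappa:C\to N(\cU)^{(b)}$ with $\kappa(y)\in\Delta_y^{(b)}$. Then $\phi\kappa$ is a section over $C$.

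\noindent\textbf{Step 2.} In general, extend $\sigma$ to a continuous map $\bar\sigma:P\to V$ by Dugundji's theorem. By compactness, there are $\epsilon>0$ and an open neighborhood $O$ of $A$ such that, for all $y\in O$, the open ball of radius $\epsilon$ about $\bar\sigma(y)$ lies in $F_y$. Define $F'\subset C\times V$ by letting $F'_y$ be this ball for $y\in A\cap C$, and $F'_y=F_y$ otherwise. Then $F'$ is open and all of its fibers are $(b-1)$-connected. By Step 1 it has a section $\tau$ over $C$.

The set of $y\in C\cap O$ with $\|\tau(y)-\bar\sigma(y)\|<\epsilon$ is a neighborhood of $A\cap C$ in $C$. Choose a continuous $\chi:C\to[0,1]$ supported in this set and equal to $1$ on $A\cap C$. Then $\chi\bar\sigma+(1-\chi)\tau$ is a section of $F$ over $C$ that agrees with $\sigma$ on $A\cap C$.
\end{proof}

\begin{lemma}\label{compress}
Let $H$ be a closed subspace of a Banach space $V$, and let $\Omega\subset D^i\times V$ be open. Let $C\subset D^i$ be a closed set of covering dimension at most $b$. Suppose that the inclusion $\Omega_y\cap H\hookrightarrow\Omega_y$ is $b$-connected for $y\in C$ and $i$-connected for $y\notin C$. Let $\sigma$ be a section of $\Omega$ with $\sigma(\partial D^i)\subset H$. Then $\sigma$ is homotopic relative to $\partial D^i$, through sections of $\Omega$, to a section with values in $H$.
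\end{lemma}

\begin{proof}
Let $V'$ be the Banach space of paths $\gamma:[0,1]\to V$ with $\gamma(0)=0$ and $\gamma(1)\in H$. The set
$$F=\big\{(y,\gamma)\in D^i\times V':\ (1-t)\sigma(y)+\gamma(t)\in\Omega_y\text{ for all }t\in[0,1]\big\}$$
is open. The fiber $F_y$ is homeomorphic to the space of paths in $\Omega_y$ from $\sigma(y)$ to $\Omega_y\cap H$, which is a homotopy fiber of the inclusion. So $F_y$ is $(b-1)$-connected for $y\in C$ and $(i-1)$-connected for $y\notin C$.

Over $\partial D^i$ we have the section $\gamma_y(t)=t\sigma(y)$, corresponding to the constant paths. By Lemma \ref{select} it extends first over $\partial D^i\cup C$, and then over $D^i$. The required homotopy is $(1-t)\sigma(y)+\gamma_y(t)$.
\end{proof}

\section{Proof of Theorem \ref{maps}}\label{proof1}

In this section we deduce Theorem \ref{maps} from Theorem \ref{sections}, which is proved in Section \ref{proof2}. From now on, put
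$$K=(2q-2n-1)c-1.$$

We recall Cox's presentation of $Y$ \cite{Cox}. The torus $T=\mathrm{Hom}(\Pic(Y),\CC^\times)$ acts on $\CC^N$ with weights $D_1,\dots,D_N$. Let $R\subset\CC^N$ be the union of the subspaces $\{z_j=0\text{ for all }j\in J\}$, over all $J$ with $\bigcap_{j\in J}D_j=\emptyset$. It has codimension $q$. Then $\cT=\CC^N-R$ is a principal $T$-bundle over $Y$, and the line bundle associated to a character in $\Pic(Y)=H^2(Y;\ZZ)$ has that character as its class.

Choose a basis $\chi_1,\dots,\chi_p$ of $\Pic(Y)$, so that $T=(\CC^\times)^p$. The $D_j$ generate $\Pic(Y)$, so each $\alpha(\chi_l)$ is the class of a holomorphic line bundle. Put
$$B=\Pic^{\alpha(\chi_1)}(X)\times\dots\times\Pic^{\alpha(\chi_p)}(X).$$
Poincar\'e line bundles give a holomorphic principal $T$-bundle $\cP$ on $B\times X$. For $\beta\in B$, define
$$E_\beta=\cP_\beta\times_T\CC^N,\qquad\Sigma_\beta=\cP_\beta\times_TR.$$
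The bundle $E_\beta$ is a sum of line bundles with classes $\alpha(D_1),\dots,\alpha(D_N)$, and $\Sigma_\beta$ has codimension $q$ in it. So Theorem \ref{sections} applies to each pair $(E_\beta,\Sigma_\beta)$. Define
$$M=\{(\beta,s):\beta\in B,\ s\in\Gamma(E_\beta-\Sigma_\beta)\},$$
and let $M_\hol\subset M$ be the subspace where $s$ is holomorphic. Theorem \ref{maps} follows at once from the next two propositions.

\begin{prop}\label{family}
The inclusion $M_\hol\hookrightarrow M$ is $K$-connected.
\end{prop}

\begin{proof}
The spaces $\Gamma(E_\beta)$ of all continuous sections form a bundle of Banach spaces over $B$, and $M$ is open in it. Since $H^1(X,E_\beta)=0$ for all $\beta$, cohomology and base change shows that the spaces $H^0(X,E_\beta)$ form a subbundle of finite rank. Such a subbundle has a complement.

Take a map $(D^i,\partial D^i)\to(M,M_\hol)$ with $i\le K$. Pull back the subbundle and its complement to $D^i$, and trivialize both. We obtain a Banach space $V$, a finite-dimensional subspace $H$, an open set $\Omega\subset D^i\times V$, and a section of $\Omega$ with boundary values in $H$. By Theorem \ref{sections}, every inclusion $\Omega_y\cap H\hookrightarrow\Omega_y$ is $K$-connected. Now apply Lemma \ref{compress} with $C=\emptyset$.
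\end{proof}

\begin{prop}\label{square}
Every homotopy fiber of $\Hol_\alpha(X,Y)\hookrightarrow\Map_\alpha(X,Y)$ is weakly equivalent to a homotopy fiber of $M_\hol\hookrightarrow M$.
\end{prop}

\begin{proof}
We follow the argument given in \cite{Aum2} for $Y=\PP^r$. A section of $E_\beta-\Sigma_\beta$ is a $T$-equivariant map $\cP_\beta\to\cT$. Equivalently, it is a map $f:X\to Y$ together with an isomorphism of $T$-bundles $\varphi:\cP_\beta\to f^*\cT$. The section is holomorphic exactly when $f$ and $\varphi$ are. Sending $(\beta,s)$ to $f$ gives compatible maps
$$M_\hol\to\Hol_\alpha(X,Y),\qquad M\to\Map_\alpha(X,Y).$$
It suffices to show that these are surjective fiber bundles, and that the inclusions of their fibers are weak equivalences.

If $f$ is holomorphic of degree $\alpha$, then $f^*\cT$ is holomorphically isomorphic to $\cP_\beta$ for exactly one $\beta$. The isomorphism is unique up to $T$, because $X$ is compact and connected. By Douady \cite{Douady}, the space $\Hol_\alpha(X,Y)$ with the compact-open topology is a complex analytic space carrying a universal holomorphic map. By the universal property of the Picard variety, $\beta$ and $\varphi$ can locally be chosen to depend holomorphically on $f$. Hence the first map is a principal $T$-bundle.

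For continuous maps $f$ near a given $f_0$, parallel transport along short geodesics in $Y$ gives isomorphisms $f^*\cT\cong f_0^*\cT$ that depend continuously on $f$. Hence the second map is a fiber bundle, with fiber
$$I=\{(\beta,\varphi):\beta\in B,\ \varphi:\cP_\beta\to f_0^*\cT\text{ a continuous isomorphism}\}.$$
Topological $T$-bundles are classified by their Chern classes. So $I\to B$ is surjective, and it is a principal bundle for the group $\cG=\Map(X,T)$. We have $\pi_0\cG=H^1(X;\ZZ)^p$, and the identity component $\cG_0$ deformation retracts onto $T$.

The space $B$ is a torus, and the connecting map $\pi_1B\to\pi_0\cG$ is an isomorphism. To see this, it is enough to consider one factor. A component of $\Pic(X)$ is the space of operators $\bar\partial+\omega$ on a fixed line bundle, with $\omega$ a harmonic $(0,1)$-form, modulo the lattice of forms $g^{-1}\bar\partial g$, with $g:X\to S^1$ harmonic. The loop corresponding to $g$ has monodromy $g$, and up to scalars there is exactly one harmonic $g$ in each class of $H^1(X;\ZZ)$.

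The long exact sequence of $\cG\to I\to B$ now shows that $I$ is connected and that $\cG_0\to I$ is a weak equivalence. Hence so is the inclusion of any $T$-orbit in $I$.
\end{proof}

\section{Proof of Theorem \ref{sections}}\label{proof2}

\subsection{Reduction to one coordinate}
Fix a holomorphic surjection $\pi:L_1\oplus\dots\oplus L_N\to E$, where each $L_l$ separates $c$ points. For $0\le j\le N$, define the Banach space
$$V_j=H^0(X,E)\times\prod_{l\le j}H^0(X,L_l)\times\prod_{l>j}\Gamma(L_l),$$
where $\Gamma(L_l)$ is the space of continuous sections. Consider its open subset
$$U_j=\{(w,s_1,\dots,s_N)\in V_j:\ w+\pi(s_1,\dots,s_N)\text{ avoids }\Sigma\}.$$
Thus $U_N\subset\dots\subset U_0$.

The formula $(w,s)\mapsto w+\pi(s)$ defines linear maps $V_N\to H^0(X,E)$ and $V_0\to\Gamma(E)$. The first has the right inverse $w\mapsto(w,0)$. The second has a continuous linear right inverse, given by a splitting of $\pi$ as a map of topological bundles. Therefore they restrict to compatible homotopy equivalences
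$$U_N\to\Gamma_\hol(E-\Sigma),\qquad U_0\to\Gamma(E-\Sigma).$$
A composite of $K$-connected maps is $K$-connected, so Theorem \ref{sections} reduces to the following statement.

\begin{prop}\label{one}
For $1\le j\le N$, the inclusion $U_j\hookrightarrow U_{j-1}$ is $K$-connected.
\end{prop}

\subsection{The proof of Proposition \ref{one}}
Fix $i\le K$ and a map
$$(D^i,\partial D^i)\to(U_{j-1},U_j),\qquad y\mapsto(w_y,s_{1,y},\dots,s_{N,y}).$$
We must deform it so that $s_{j,y}$ becomes holomorphic for all $y$. We call $w_y$ and the $s_{l,y}$ with $l\ne j$ the \emph{frozen coordinates}. They determine the set of \emph{forbidden values} of the $j$-th coordinate at a point $x\in X$,
$$F_{y,x}=\big\{v\in(L_j)_x:\ w_y(x)+\pi\big(s_{1,y}(x),\dots,v,\dots,s_{N,y}(x)\big)\in\Sigma\big\},$$
where $v$ is in the $j$-th position. Put
$$Z_y=\{x\in X:F_{y,x}\ne\emptyset\}.$$

Since $U_{j-1}$ is open and $D^i$ is compact, a sufficiently small change of the frozen coordinates within $V_{j-1}$ keeps the family in $U_{j-1}$. Such a change keeps the boundary in $U_j$, and by the straight-line homotopy it preserves the homotopy class of our map of pairs.

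\begin{claim}\label{generic}
After an arbitrarily small change of the frozen coordinates, the following hold.
\begin{enumerate}
\item[(a)] The set $Z_y$ is finite for every $y\in D^i$.
\item[(b)] There is a closed set $C\subset D^i$ of covering dimension at most $c-1$ such that $|Z_y|<c$ for all $y\notin C$.
\end{enumerate}
\end{claim}

\noindent\textbf{Step 1.} We show that Claim \ref{generic} implies Proposition \ref{one}.

The set $F_{y,x}$ is the preimage of a Zariski closed subset of $E_x$ under a complex affine map from the line $(L_j)_x$. It is not the whole line, because it does not contain $s_{j,y}(x)$. Hence every $F_{y,x}$ is finite.

Put $V=\Gamma(L_j)$ and $H=H^0(X,L_j)$, and let
$$\Omega=\{(y,s)\in D^i\times V:\ s(x)\notin F_{y,x}\text{ for all }x\in X\}.$$
This set is open, since it is the preimage of $U_{j-1}$ under the map that inserts $s$ among the frozen coordinates. The map $y\mapsto s_{j,y}$ is a section of $\Omega$ with boundary values in $H$.

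Fix $y$. By (a), evaluation $V\to\bigoplus_{x\in Z_y}(L_j)_x$ is a surjection onto a finite-dimensional space. So the second map in
$$\Omega_y\cap H\hookrightarrow\Omega_y\longrightarrow\prod_{x\in Z_y}\big((L_j)_x-F_{y,x}\big)$$
is a homotopy equivalence. Since $L_j$ separates $c$ points, Lemma \ref{arr} applies to the composite. We conclude that $\Omega_y\cap H\hookrightarrow\Omega_y$ is $(c-1)$-connected for every $y$. By (b), it is a homotopy equivalence for $y\notin C$. Lemma \ref{compress}, with $b=c-1$, now deforms our family into $U_j$ relative to $\partial D^i$.

\medskip
\noindent\textbf{Step 2.} We prove Claim \ref{generic}.

We use the following standard facts about semialgebraic sets and maps \cite{BCR}. Taking images does not increase dimension, and taking closures preserves it. Compact semialgebraic sets can be triangulated, so their dimension equals their covering dimension. If all fibers of a map $I\to I'$ have dimension at most $e$, then $\dim I\le\dim I'+e$. If $I'$ is a vector space, then the fibers over a dense subset of $I'$ have dimension at most $\dim I-\dim I'$. All dimensions in this step are real dimensions.

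The variety $X$ and the total spaces of our bundles are quasi-projective, so we may regard them as semialgebraic subsets of Euclidean spaces. Holomorphic sections are algebraic, hence semialgebraic. Each $L_l$ is generated by finitely many holomorphic sections $e_a$, so we can write
$$s_{l,y}(x)=\sum_af_a(y,x)\,e_a(x)$$
with $f_a$ continuous on $D^i\times X$. For $l>j$, approximate the $f_a$ by polynomials in the real coordinates of $y$ and $x$, using the Stone--Weierstrass theorem. The remaining frozen coordinates take values in finite-dimensional spaces of holomorphic sections, and we approximate them by polynomial maps from $D^i$ to these spaces. After this small change, all frozen coordinates are semialgebraic in $(y,x)$.

We now add to the frozen coordinates a constant vector
$$u=(u_l)_{l\ne j}\in Q=\prod_{l\ne j}H^0(X,L_l).$$
For $y\in D^i$, let $\widetilde\Sigma_y\subset L_1\oplus\dots\oplus L_N$ be the preimage of $\Sigma$ under $w_y+\pi$. This map is a holomorphic submersion of total spaces, so
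$$\dim\widetilde\Sigma_y\le2(n+N-q).$$
Let $J$ be the semialgebraic set of tuples $(y,p_1,\dots,p_c)$ such that $p_1,\dots,p_c\in\widetilde\Sigma_y$ lie over \emph{distinct} points $x_1,\dots,x_c$ of $X$. Then
$$\dim J\le i+2c(n+N-q).$$
Write $p_{a,l}$ for the $l$-th coordinate of $p_a$. Let $I\subset J\times Q$ be the semialgebraic set defined by
\begin{equation}\label{eqs}
s_{l,y}(x_a)+u_l(x_a)=p_{a,l}\qquad\text{for all }l\ne j\text{ and }1\le a\le c.
\end{equation}
For a fixed point of $J$, these are $c(N-1)$ complex affine equations in $u$. They are independent, because each $L_l$ separates $c$ points. Therefore
\begin{align*}
\dim I-\dim Q&\le i+2c(n+N-q)-2c(N-1)\\
&=i-(2q-2n-2)c\\
&\le c-1,
\end{align*}
where the last inequality is the assumption $i\le K$.

Choose an arbitrarily small $u\in Q$ whose fiber $I_u$ has dimension at most $c-1$, and replace $s_{l,y}$ by $s_{l,y}+u_l$ for $l\ne j$. By (\ref{eqs}), the image of $I_u$ in $D^i\times X^c$ is exactly
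$$G=\{(y,x_1,\dots,x_c):\ x_1,\dots,x_c\text{ are distinct points of }Z_y\},$$
where $Z_y$ now refers to the new frozen coordinates. Hence $\dim G\le c-1$.

Each $Z_y$ is semialgebraic. If it were infinite, it would contain a semialgebraic arc, and the fiber of $G$ over $y$ would have dimension at least $c$. This proves (a). For (b), let $C$ be the closure of the image of $G$ in $D^i$. It has dimension at most $c-1$, and it contains every $y$ with $|Z_y|\ge c$.

This proves Claim \ref{generic}, and with it Proposition \ref{one} and Theorem \ref{sections}. \qed

\section{A sharpness theorem}

\begin{thm}\label{sharp}
For all $n\ge1$, $q>n$ and $c\ge1$, there are $X$, $E$ and $\Sigma$ satisfying the hypotheses of Theorem \ref{sections} for which $\Gamma_\hol(E-\Sigma)\hookrightarrow\Gamma(E-\Sigma)$ is not $(K+1)$-connected.
\end{thm}

\begin{proof}
Put $k=q-n$, $X=\PP^n$ and $E=\OO(c-1)^{\oplus k}$. Choose distinct collinear points $x_0,\dots,x_c\in X$, and let $\Sigma$ consist of the zero vectors over these points. Then $\OO(c-1)$ separates $c$ points, and $\Sigma$ has codimension $n+k=q$.

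The values of forms of degree $c-1$ at $c+1$ collinear points satisfy a linear relation in which every coefficient is nonzero. So we can trivialize the fibers $E_{x_a}$ in such a way that $\sum_as(x_a)=0$ for every holomorphic section $s$. The map
$$\Gamma(E-\Sigma)\to(S^{2k-1})^{c+1},\qquad s\mapsto\big(s(x_a)/|s(x_a)|\big)_{0\le a\le c}$$
is a homotopy equivalence. Positive multiples of a single unit vector cannot sum to zero, so the image of $\Gamma_\hol(E-\Sigma)$ misses the diagonal sphere. The Poincar\'e dual of the diagonal is a nonzero rational cohomology class of degree $(2k-1)c=K+1$, and it restricts to zero on $\Gamma_\hol(E-\Sigma)$. But a $(K+1)$-connected map is injective on $H^{K+1}$.
\end{proof}

\section{Appendix: Computation for endomorphisms of $\PP^n$}

As an illustration, we compute the first two homotopy groups of $\Hol_d(\PP^n,\PP^n)$ for $d\ge3$. Let $E=\OO(d)^{\oplus(n+1)}$, and let $0$ denote its zero section. The space $\Gamma_\hol(E-0)$ is the complement of the resultant hypersurface, and it is a principal $\CC^\times$-bundle over $\Hol_d(\PP^n,\PP^n)$. Theorem \ref{sections}, with $q=n+1$ and $c=d+1$, gives
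$$\pi_i\Gamma_\hol(E-0)\cong\pi_i\Gamma(E-0)\qquad\text{for }i\le2.$$

A map $S^i\to\Gamma(E-0)$ extends to a section of $E$ over $D^{i+1}\times\PP^n$ that is transverse to $0$, and the zero set is a closed manifold of dimension $i-1$. For $i=1,2$, the Pontryagin--Thom construction identifies $\pi_i\Gamma(E-0)$ in this way with $\pi_{i-1}$ of the Thom spectrum of the rank zero virtual bundle $\nu=E-T\PP^n-\CC$. This spectrum has one cell in each of the dimensions $0,2,\dots,2n$. The $2$-cell is attached by the Hopf map if $c_1(\nu)=(n+1)(d-1)$ is odd, and trivially otherwise. Hence $\pi_1\Gamma(E-0)\cong\ZZ$, while $\pi_2\Gamma(E-0)$ is $0$ in the first case and $\ZZ/2$ in the second.

An orbit of the unit circle in $\CC^\times$ represents an integer in $\pi_1\Gamma(E-0)$. This integer is the Euler number of $\OO(1,d)^{\oplus(n+1)}$ on $\PP^1\times\PP^n$, which is $(n+1)d^n$. The long exact sequence of the $\CC^\times$-bundle now gives, for all $n\ge1$ and $d\ge3$,
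$$\pi_1\Hol_d(\PP^n,\PP^n)\cong\ZZ/(n+1)d^n,\qquad
\pi_2\Hol_d(\PP^n,\PP^n)\cong
\begin{cases}
0&\text{if $n$ and $d$ are both even,}\\
\ZZ/2&\text{otherwise.}
\end{cases}$$

\end{document}
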